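\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Sb}{\bar\Sigma}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}
\title{Power corrections to the inclusive decay $B\to X_s\gamma\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present the local power corrections of order $\Lambda_{\rm QCD}^2/m_b^2$ to the inclusive decay $B\to X_s\gamma\gamma$, at lowest order in $\alpha_s$, for the dipole and current-current operators. The result is given in closed form and is differential in the two photon energies and in the hadronic mass. We also give the soft gluon corrections to the charm loop, with exact dependence on the ratio of the diphoton mass to $m_c$. Together these terms exhaust the contributions of dimension five. At three representative points of the phase space the $1/m_b^2$ terms raise the Leading Order spectrum by $24\%$ to $33\%$, and the net correction is $15\%$ to $33\%$.
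\end{abstract}

\section{Introduction}

The inclusive decay $B\to X_s\gamma$ is now predicted with high precision in perturbative QCD \cite{misiak}, and its leading power corrections have long been known \cite{fls,voloshin,bir}. The theory of $B\to X_s\gamma\gamma$ is less complete. This decay is of separate interest because the four-quark operators interfere with the dipole operator already at $O(\alpha_s^0)$.

The quark level amplitude was obtained in Refs.~\cite{early}. Reina, Ricciardi and Soni \cite{rrs} included the Leading Order (LO) QCD logarithms and computed the inclusive rate; the LO amplitude was also found in Ref.~\cite{cly}. The best predictions available at present add the $O(\alpha_s)$ corrections to the $(O_7,O_7)$ term \cite{agky,agk} and the $(O_8,O_8)$ term \cite{o88}. All these calculations treat the $b$ quark as free and at rest. Hadronic effects are estimated in Refs.~\cite{rrs,agk} by giving the $s$ quark a constituent mass.

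The closest work on power corrections is Ref.~\cite{cy}. It extends the mechanism of Voloshin \cite{voloshin} to two photons and considers the $1/m_c^2$ and $1/m_c^4$ effects of a background gluon on the charm loop. To our knowledge, the $1/m_b^2$ corrections have not been calculated.

In this paper we calculate them. They come from the motion of the $b$ quark, from the chromomagnetic interaction of the $b$ and $s$ quarks, and from the operator $O_8$. They depend only on the measured parameters $\mu_\pi^2$ and $\lambda_2$, and are given in Eqs.~(\ref{triple})--(\ref{R8}). At the points we examine they are larger than the charm loop effects, and seven to ten times larger than the corresponding correction to the $B\to X_s\gamma$ rate. They are to be added to the perturbative results of Refs.~\cite{agky,agk,o88}.

Section~\ref{amp} gives the amplitude in a soft gluon field and Section~\ref{incl} the inclusive spectrum. In Section~\ref{ld} we derive the charm loop terms in the same notation, so that the dimension five result is complete. Section~\ref{num} discusses the size of the corrections and their range of validity. The two longer calculations are given in the appendices.

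\section{The $b\to s\gamma\gamma$ amplitude in a soft gluon field.}
\label{amp}

We use $H_{\rm eff}=-(4G_F/\sqrt2)\lambda_t\sum_iC_iO_i$, where $\lambda_t=V_{tb}V_{ts}^*$ and
\begin{align}
O_1&=(\bar s_\alpha\gamma^\mu Lc_\beta)(\bar c_\beta\gamma_\mu Lb_\alpha),&
O_2&=(\bar s_\alpha\gamma^\mu Lc_\alpha)(\bar c_\beta\gamma_\mu Lb_\beta),\nonumber\\
O_7&=\frac{e\,m_b}{16\pi^2}\,\bar s\sigma^{\mu\nu}Rb\,F_{\mu\nu},&
O_8&=\frac{g_sm_b}{16\pi^2}\,\bar s\sigma^{\mu\nu}t^aRb\,G^a_{\mu\nu}.
\end{align}
The covariant derivative is $\partial+ieQA+ig_sA^at^a$, so that $C_7,C_8<0$. As in Ref.~\cite{agk}, the penguin operators enter only through the effective coefficients $C_7$ and $C_8$. We set $m_s=0$, treat $m_c$ as a hard scale, and use units $m_b=1$.

Let $v$ be the velocity of the $B$ meson and $k_{1,2}$ the photon momenta. We define
\begin{equation}
x_i=2v\cdot k_i=1-s_i,\qquad s=2k_1\cdot k_2,\qquad s_3=(v-k_1-k_2)^2=s+s_1+s_2-1 .
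\end{equation}
We work in the region $s_1,s_2>0$, $s_1+s_2<1$, and abbreviate
\begin{equation}
r=s_1+s_2,\qquad y=x_1x_2-s=s_1s_2-s_3,\qquad d=\frac1{x_1}-\frac1{x_2},\qquad c_n=\frac1{x_1^n}+\frac1{x_2^n}.
\end{equation}

As usual in the heavy quark expansion \cite{hqe}, the soft gluons are a background field. Let $P_\mu=iD_\mu$ contain this field only, and let $\Omega_{\mu\nu}=[P_\mu,P_\nu]$. Through dimension five we need one power of $\Omega$ and no derivatives of it. We represent a symmetrically ordered function of $P$ by the same function of an ordinary vector $p$. Operator products then become Moyal products,
\begin{equation}
f\star g=fg+\tfrac12\{f,g\},\qquad \{f,g\}=\Omega_{\mu\nu}\,\partial^\mu f\,\partial^\nu g .
\end{equation}
Inside such functions $x_i=1-s_i$ stands for $2p\cdot k_i$, and $p=v$ is set at the end.

The dipole operators involve only the two-component spinors $\psi=b_R$ and $\chi=s_L^\dagger$. It is therefore convenient to use the second order form of the Dirac equation \cite{fgm},
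\begin{equation}
\Delta\psi=\psi,\qquad \chi\Delta=0,\qquad \Delta=P^2+\Sigma .
\end{equation}
Here $\Sigma$ is the right-handed block of $\frac12\gamma^\mu\gamma^\nu\Omega_{\mu\nu}$. The left-handed block is $\Sb=\Sigma^\dagger$.

In the diphoton rest frame, with $k_1$ along the third axis, let $w=\sqrt s\,(p^1+ip^2)$. After a conjugation by $\sigma_3$,
\begin{equation}
Z=\sqrt s\,p\cdot\sigma=\begin{pmatrix}x_1&\bar w\\ w&x_2\end{pmatrix},\qquad
Y=\sqrt s\,p\cdot\bar\sigma=\begin{pmatrix}x_2&-\bar w\\-w&x_1\end{pmatrix}.
\end{equation}
For $p'=p-k_1-k_2$ the same matrices are $Z'=Z-s$ and $Y'=Y-s$. At $p=v$ one has $w\bar w=y$ and $ZY=s$. From $\Sigma=\{Y,Z\}/2s$ and $\Sb=\{Z,Y\}/2s$ we get
\begin{align}
\{x_1,w\}&=s\Sigma_{21},&\{x_2,w\}&=-s\Sb_{21},&\{x_1,x_2\}&=s(\Sb_{11}-\Sigma_{11}),\nonumber\\
\{x_2,\bar w\}&=s\Sigma_{12},&\{x_1,\bar w\}&=-s\Sb_{12},&\{w,\bar w\}&=s(\Sb_{11}+\Sigma_{11}).
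\label{brackets}
\end{align}

The emission of a photon adds $Q(2\epsilon\cdot P+\sla\epsilon\sla k)$ to $\Delta$, where a factor $-e$ is understood. We take $\epsilon_i\cdot k_j=0$ and call $L$ the helicity that $O_7$ can emit. In units of $Q\sqrt{2/s}$ the vertices are
\begin{equation}
V_1^L=w+sE_{12},\qquad V_1^R=\bar w,\qquad V_2^L=\bar w+sE_{21},\qquad V_2^R=w,
\end{equation}
where $E_{ij}$ are the matrix units. We write their spin parts as $sE^{(i)}$, so that $E^{(i)}=0$ for helicity $R$. On left-handed spinors the spin parts vanish for helicity $L$, and equal $-sE_{21}$ (photon 1) and $-sE_{12}$ (photon 2) for helicity $R$. The symbol $(1\leftrightarrow2)$ exchanges the photons, the matrix indices, and $w\leftrightarrow\bar w$.

We normalize the amplitude $M$ by $\sum_iC_iO_i\to(e^2/4\pi^2)\,\chi M\psi$, and denote by $M_0$ and $M_1$ its terms of order $\Omega^0$ and $\Omega^1$. The contribution of $O_7$ is $F_7=Q_dC_7$ times
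\begin{equation}
V_2\,\Delta_1^{-1}E^{(1)}+E^{(1)}(\Delta_2-1)^{-1}V_2+(1\leftrightarrow2),\qquad \Delta_i=\Delta-2k_i\cdot P .
\end{equation}
To invert the denominators we move $\Delta$ to the right, using $\Delta\star u=u\star\Delta+\{p^2,u\}+[\Sigma,u]$. The term $\{p^2,u\}$ is chromoelectric at $p=v$ and has no matrix element at this order. With $E=E^{(1)}$ we find
\begin{align}
M_0&=\frac{V_2E}{s_1}-\frac{EV_2}{x_2}+(1\leftrightarrow2),\nonumber\\
M_1&=\frac E2\left(\frac{\{V_2,x_1\}}{s_1^2}+\frac{\{x_2,V_2\}}{x_2^2}\right)-\frac{V_2[\Sigma,E]}{s_1^2}-\frac{E[\Sigma,V_2]}{x_2^2}+(1\leftrightarrow2).
\label{M7}
\end{align}
Let $f_1=1/s_1-1/x_2$ and $f_2=1/s_2-1/x_1$. For helicities $LR$, Eq.~(\ref{M7}) gives $M_0=wf_1E_{12}$.

For helicities $LL$ we add $Y'\star{\rm diag}(f_2,f_1)$, which vanishes by the Dirac equation of the $s$ quark. This makes $M_0={\rm diag}(a_1,a_2)$, with
\begin{align}
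a_1&=\frac{x_2}{s_2}-\frac s{x_2}-\frac{x_2-s}{x_1},\qquad a_2=a_1(1\leftrightarrow2),\nonumber\\
M_1&=\frac{E_{12}\{x_2,\bar w\}}{x_2^2}+\frac{E_{22}\{x_1,x_2\}}{2x_2^2}-\frac{V_2[\Sigma,E_{12}]}{s_1^2}-\frac{sE_{12}[\Sigma,E_{21}]}{x_2^2}+(1\leftrightarrow2).
\label{MLL}
\end{align}
At $s_3=0$ one has $a_1=s(1+d)/s_2$ and $a_2=s(1-d)/s_1$.

The operator $O_8$ contributes when its gluon is soft and both photons are radiated by the quarks. The two seagull terms cancel. Radiation from the $b$ quark, from the $s$ quark, and from both gives respectively $\Sigma V_2V_1/x_1$, $V_2V_1\Sigma/s_1$ and $-V_2\Sigma V_1/(s_1x_1)$. Since $1/(s_1x_1)=1/s_1+1/x_1$, the sum is
\begin{equation}
M^{(8)}=F_8\left(\frac{V_2[\Sigma,E^{(1)}]}{s_1}-\frac{[\Sigma,E^{(1)}]V_2}{x_2}\right)+(1\leftrightarrow2),\qquad F_8=Q_d^2C_8 .
\label{M8}
\end{equation}

For the charm triangle we use the known result \cite{early,rrs}. For two on-shell gauge bosons of total momentum $q$ and total spin term $\Phi=\sum Q\,\sla\epsilon\sla k$, a quark of one color gives
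\begin{equation}
\langle\bar c\gamma^\mu\gamma_5c\rangle=\frac{q^\mu}{q^2}\,\frac{\kappa}{8\pi^2}\,\tr(\gamma_5\Phi^2),\qquad
\kappa=\frac12-\frac2z\arcsin^2\frac{\sqrt z}2,\qquad z=\frac{q^2}{m_c^2}+i0 .
\label{triangle}
\end{equation}
By the equations of motion, $q^\mu$ turns $\bar s\gamma_\mu Lb$ into $\chi\psi$, also in the background field. Therefore
\begin{equation}
M_{LL}=-F_2,\qquad M_{RR}=F_2,\qquad F_2(s)=(N_cC_1+C_2)\,Q_u^2\,\kappa .
\end{equation}
Gluons attached to the loop are treated in Section~\ref{ld}.

\section{Inclusive spectrum at order $1/m_b^2$.}
\label{incl}

The sum over final states replaces the outgoing $s$ quark by the discontinuity of its propagator in the background field,
\begin{equation}
D=Z'\delta(p'^2)+\tfrac12(Z'\Sigma+\Sb Z')\,\delta'(p'^2).
\end{equation}
Including the factor $1/2$ for identical photons, the spectrum is
\begin{equation}
\frac{d\Gamma}{ds_1ds_2ds_3}=\Gamma_0\sum_{\rm hel}\frac4{\sqrt s}\,\langle\psi^\dagger M^\dagger\star D\star M\psi\rangle,\qquad
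\Gamma_0=\frac{G_F^2\alpha_e^2|\lambda_t|^2m_b^5}{128\pi^5},
\label{rate}
\end{equation}
where $\langle\cdots\rangle=\langle B|\cdots|B\rangle/2M_B$. For a free quark each term of the sum equals $T\delta(s_3)$, with $T=\tr(M_0^\dagger Z'M_0Y)/s$.

We need the standard matrix elements \cite{hqe}. With $\pi=P-v$, $g_\perp=g-vv$, $P_+=(1+\sla v)/2$ and $\lambda_2\simeq(M_{B^*}^2-M_B^2)/4$, they are
\begin{align}
\langle\bar b\gamma^\mu b\rangle&=v^\mu,\nonumber\\
\langle\bar b\gamma^\mu\pi^\alpha b\rangle&=(\mu_\pi^2-3\lambda_2)\left(\tfrac12v^\mu v^\alpha-\tfrac13g_\perp^{\mu\alpha}\right),\nonumber\\
\langle\bar b\gamma^\mu\pi^{(\alpha}\pi^{\beta)}b\rangle&=-\tfrac13\mu_\pi^2\,v^\mu g_\perp^{\alpha\beta},\nonumber\\
\langle\bar b\,\Gamma\,\Omega_{\alpha\beta}\,b\rangle&=-\tfrac12\lambda_2\,\tr(\Gamma P_+\gamma_{[\alpha}\gamma_{\beta]}P_+).
\label{me}
\end{align}
The axial analogues of the first three vanish by parity. In two-component notation the last one says that, inside the trace with $Y$,
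\begin{equation}
\Sigma_{ij}Y\to\lambda_2(2E_{ji}-\delta_{ij})Y,\qquad \Sb_{ij}Y\to\lambda_2\,Y(2E_{ji}-\delta_{ij}).
\label{rule}
\end{equation}
In particular $\Sigma AY\to\lambda_2(2\,\tr A-A)Y$ for any matrix $A$.

The terms proportional to $\mu_\pi^2$ in Eq.~(\ref{me}) are those of a free quark with velocity $u$, averaged over directions with $\langle\vec u^{\,2}\rangle=\mu_\pi^2$. This is the usual consequence of reparametrization invariance \cite{rpi}. We therefore replace $x_i$ by $2u\cdot k_i$, divide by $u^0$ and expand. Since $4\vec k_i^{\,2}=x_i^2$ and $4\vec k_1\cdot\vec k_2=x_1x_2-2s$, the correction is given by the operator
\begin{equation}
{\cal K}=\tfrac16(\Theta+3)(\Theta-1)-\tfrac23\,s\,\partial_1\partial_2,\qquad \Theta=x_1\partial_1+x_2\partial_2,
\end{equation}
where $\partial_i=\partial/\partial x_i$ at fixed $s$.

The terms proportional to $\lambda_2$ are not fixed by the free quark spectrum. They are calculated in Appendix~\ref{appA}. The result is
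\begin{align}
\frac1{\Gamma_0}\frac{d\Gamma}{ds_1ds_2ds_3}={}&\sum_{n}\varphi_n(s)\Big\{(1+\mu_\pi^2{\cal K})\big[T_n\delta(s_3)\big]
+\lambda_2\big[\tfrac52(\Theta-1)T_n+g_n\big]\delta(s_3)\nonumber\\
&\qquad\qquad+\lambda_2\big[b_n-\tfrac52\,rT_n\big]\delta'(s_3)\Big\}\nonumber\\
&+\lambda_2\Big[R_8+\frac{R_\triangle+R_\Box}{m_c^2}\Big]\delta(s_3).
\label{triple}
\end{align}
The sum runs over $n=77,27,22$, with
\begin{equation}
\varphi_{77}=F_7^2,\qquad\varphi_{27}=-2F_7\,\re F_2,\qquad\varphi_{22}=2|F_2|^2 .
\end{equation}
The coefficients $T_n$, $g_n$, $b_n$ and $R$ are functions of $s_1$ and $s_2$ only. In them one sets $s=1-s_1-s_2$ and $y=s_1s_2$ before differentiating. We find
\begin{align}
T_{22}&=r,& b_{22}&=3r,& g_{22}&=4,\nonumber\\
T_{27}&=2s,& b_{27}&=s(4-rc_2),& g_{27}&=(1+2s)c_2-4sc_1-4 .
\label{c27}
\end{align}
The $77$ coefficients are sums over the helicities $LL$, $LR$ and $RL$, the last being $(1\leftrightarrow2)$ of $LR$:
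\begin{align}
T_{LL}&=s\left[\frac{(1+d)^2}{s_2}+\frac{(1-d)^2}{s_1}-4\right],\qquad b_{LL}=T_{LL}-4s^2c_2,\nonumber\\
g_{LL}&=d^2\left[\frac{s(2s-1)}{y^2}-\frac{1-6s+2s^2}{y}-3x_1x_2-8sc_1\right]\nonumber\\
&\quad+\frac{2s^2}y+16sc_1-2\sum_{i=1,2}\frac{x_i(1-2s_i)}{s_i^2},\label{cLL}\\
T_{LR}&=\frac{s\,s_2^2\,x_1}{s_1x_2^2},\qquad b_{LR}=T_{LR}\left(1-\frac{4s}{x_1}\right),\nonumber\\
g_{LR}&=T_{LR}\left[\frac1{s_1}-\frac4{s_2}-\frac2y-\frac1s+\frac{8(s_1+x_2)}{x_1x_2}\right].\label{cLR}
\end{align}

The terms $R_8$, $R_\triangle$ and $R_\Box$ come from amplitudes that are already linear in $\Omega$. They need only Eq.~(\ref{rule}) and a few traces at $s_3=0$. We write $\simeq$ for equality after multiplication by $Z'$ on the left. Then $\bar wE_{12}\simeq s_2E_{22}$ and $wE_{21}\simeq s_1E_{11}$. For any real $M_0={\rm diag}(a_1,a_2)$,
\begin{equation}
\tr(M_0^\dagger Z'E_{11})=s_2a_1,\qquad u_1\equiv\tr(M_0^\dagger Z'E_{11}Y)=s_2(x_2a_1-s_1a_2),
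\label{traces}
\end{equation}
and similarly for $(1\leftrightarrow2)$. For the dipole amplitude $u_1=s(1+d-2s_2)$, while for the unit matrix $u_1=ss_2$.

Applying Eq.~(\ref{rule}) to Eq.~(\ref{M8}) gives $-4\lambda_2F_8$ times the dipole amplitude $M_0$. For $LL$ there is the additional term $-\lambda_2F_8\,s\,(2+4E_{11})/x_2+(1\leftrightarrow2)$. Using Eq.~(\ref{traces}) we obtain
\begin{equation}
R_8=8F_7F_8\left[s(d^2+rc_1-4)-T_{77}\right]+4F_8\,\re F_2\;s\,c_1(2+r).
\label{R8}
\end{equation}

Finally we integrate over $s_3$. Restoring $m_b$, the spectrum in the two photon energies is
\begin{equation}
\frac1{\Gamma_0}\frac{d\Gamma}{ds_1ds_2}=R_0+\frac{\mu_\pi^2}{m_b^2}R_\pi+\frac{\lambda_2}{m_b^2}(R_G+R_8)+\frac{\lambda_2}{m_c^2}(R_\triangle+R_\Box),
\label{double}
\end{equation}
where
\begin{align}
R_0&=\sum_n\varphi_nT_n,\qquad R_\pi=\tfrac16(\Theta+3)(\Theta-1)R_0-\tfrac23\,\partial_1\partial_2(sR_0),\nonumber\\
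R_G&=\sum_n\left\{\varphi_n\left[\tfrac52(\Theta-1)T_n+g_n\right]+\frac{d\varphi_n}{ds}\left[\tfrac52\,rT_n-b_n\right]\right\}.
\end{align}
Here the derivatives $\partial_i$ also act on $s=x_1+x_2-1$.

Three checks can be made. First, $R_0$ agrees with the LO spectrum of Refs.~\cite{rrs,agky,agk} at $m_s=0$. Second, Eqs.~(\ref{rate}) and (\ref{me}) applied to one photon give the known factor $1-(\mu_\pi^2+9\lambda_2)/2$ for $B\to X_s\gamma$ \cite{fls}. Third, the dipole amplitude vanishes for parallel photons. The $77$ and $27$ distributions must then be proportional to $s=1-r+s_3$, which requires $g_n+b_n/s\to0$ as $r\to1$. Eqs.~(\ref{c27})--(\ref{cLR}) satisfy this condition for each helicity.

\section{Long distance effects of the charm loop.}
\label{ld}

A Fierz transformation of $O_2$ produces the color octet term
\[
2(\bar s\gamma^\mu Lt^ab)(\bar c\gamma_\mu Lt^ac),
\]
which contributes when a soft gluon is attached to the loop. By Furry's theorem the axial current gives a triangle with one photon, and the vector current gives a box with two. Both mechanisms appear in Ref.~\cite{cy}, and we do not claim them as new. The derivation below is independent, and we have not compared the two calculations term by term.

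For the triangle we use Eq.~(\ref{triangle}) with $\kappa\to-z/24$ and a color factor $\tr(t^at^b)=\delta^{ab}/2$. The effect is the replacement
\begin{equation}
C_7E^{(i)}\to-\frac{C_2Q_u}{24m_c^2}\,\omega_i,\qquad
\omega_1^L=\Sigma_{21},\quad\omega_1^R=\Sb_{12},\quad\omega_2^L=\Sigma_{12},\quad\omega_2^R=\Sb_{21}.
\end{equation}
For one photon this gives $\delta\Gamma/\Gamma=-C_2\lambda_2/(9C_7m_c^2)$, in agreement with Ref.~\cite{bir}. For two photons the amplitude is $-C_2Q_uQ_d/(24m_c^2)$ times $f_1\omega_1V_2+f_2\omega_2V_1$. After multiplication by $Y$, Eq.~(\ref{rule}) turns this last factor into $2\lambda_2$ times
\begin{align}
LL:&\quad(f_1x_1E_{22}+f_2x_2E_{11})Y,\nonumber\\
LR:&\quad f_1wE_{12}Y+f_2V_1^LYE_{12},\\
RR:&\quad f_1wYE_{21}+f_2\bar wYE_{12}.\nonumber
\end{align}
The second $LR$ term does not interfere with $M_0$, because $(Z'V_1^LY)_{11}=0$. Taking the traces we get
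\begin{equation}
R_\triangle=-\frac{C_2Q_uQ_d}{6}\,s\left\{F_7\left[\frac{x_1(1+s_2^2)}{s_1x_2^2}-\frac{1+2x_1}{x_2}+(1\leftrightarrow2)\right]-s\,c_1\,\re F_2\right\}.
\end{equation}

The box is calculated in Appendix~\ref{appB}. It gives $M=C_2Q_u^2\,{\cal J}Z/(2m_c^2)$, with
\begin{align}
{\cal J}_{LL}&=h_2\Sigma_\perp+h_3\Sigma_\parallel+h_4\Sb_\perp+h_5\Sb_\parallel,\nonumber\\
{\cal J}_{RR}&=-{\cal J}_{LL}\big|_{\Sigma\leftrightarrow\Sb},\qquad
{\cal J}_{LR}=h_1(\Sigma_{21}-\Sb_{21})E_{12},
\label{J}
\end{align}
where $\parallel$ and $\perp$ denote the diagonal and off-diagonal parts. The form factors are
\begin{align}
h_1&=J_0-\tfrac13-4I_1,\qquad h_2=\tfrac16-J_1,\qquad h_3=J_0-3J_1,\nonumber\\
h_4&=5J_1-4J_0+2I_0+4I_1,\qquad h_5=5J_0-13J_1-8I_1 .
\label{h}
\end{align}
With $z=s/m_c^2+i0$ and $\theta=\arcsin(\sqrt z/2)$,
\begin{equation}
I_0=\frac{2\theta^2}z,\qquad I_1=\frac{I_0-1/2}z,\qquad J_0=\frac\theta{\sin2\theta},\qquad J_1=\frac{2J_0-1}z .
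\end{equation}
Eq.~(\ref{rule}) now gives, in units of $\lambda_2$,
\begin{align}
\Sigma_\perp ZY&\to2(x_2E_{11}+x_1E_{22})Y,&\Sb_\perp ZY&\to2s,\nonumber\\
\Sigma_\parallel ZY&\to\sigma_3Z\sigma_3Y\simeq{\rm diag}(1-2s_1,1-2s_2)\,Y,&\Sb_\parallel ZY&\to s,
\end{align}
and ${\cal J}_{LR}ZY\to2h_1wE_{12}Y$. With $\eta=(s_1-s_2)(s_1-s_2+d)$, the interference with $M_0$ is
\begin{align}
R_\Box={}&2C_2Q_u^2\,\re\Big\{F_7\Big[h_1\Big(\frac{s_2^2x_1}{x_2}+\frac{s_1^2x_2}{x_1}\Big)+h_2(s+s^2+\eta)\nonumber\\
&\qquad\qquad\qquad+h_3(s^2-\eta)+s(2h_4+h_5)\Big]\nonumber\\
&\qquad-F_2^*\big[(h_2+h_4)(r+rs+2y)+(h_3+h_5)(r-2y)\big]\Big\}.
\end{align}
This completes Eqs.~(\ref{triple}) and (\ref{double}).

\section{Size and range of validity of the corrections.}
\label{num}

We take $m_c^2/m_b^2=0.1$, $\mu_\pi^2/m_b^2=0.02$ and $\lambda_2/m_b^2=0.005$. For $m_b=4.8$~GeV these correspond to $m_c=1.52$~GeV, $\mu_\pi^2=0.46$~GeV$^2$ and $\lambda_2=0.115$~GeV$^2$. At $\mu=m_b$ we use $C_1=-0.234$, $C_2=1.100$ and $C_7=-0.308$ from Ref.~\cite{rrs}, together with $C_8=-0.149$.

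Table~\ref{tab} lists three points with $s=0.2$, below the $\eta_c$ resonance. There $z=2$, $I_0=\pi^2/16$ and $J_0=\pi/4$, and the entries follow by direct substitution.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|ccc|cc|c|}
\hline\hline
$(s_1,s_2)$&$10^3R_0$&$R_\pi$&$R_G$&$R_8$&$R_\triangle$&$R_\Box$&total\\\hline
$(0.4,0.4)$&7.30&14.5&14.0&0.9&1.4&$-16.2$&14.5\\
$(0.5,0.3)$&17.4&14.5&8.4&0.7&1.5&$-6.4$&18.7\\
$(0.6,0.2)$&66.6&25.8&6.1&0.6&1.7&$-1.3$&32.9\\
\hline\hline
\end{tabular}
\caption{The LO spectrum, and the corresponding terms of Eq.~(\ref{double}) in percent of it.}
\label{tab}
\end{table}

With the same input, the $1/m_b^2$ correction to the $B\to X_s\gamma$ rate is $-3.3\%$. The effect is much larger here because the LO spectrum varies rapidly with the photon energies. The box matters most where the dipole term is small. It is proportional to $C_2$, whereas $F_2$ contains the suppressed combination $N_cC_1+C_2\simeq0.4$.

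The result has the usual limitations of a local expansion. It relies on quark-hadron duality and should be compared with data in bins of photon energy. It fails when $s_1$ or $s_2$ is of order $\Lambda_{\rm QCD}/m_b$, and the last row of the table already shows this growth. It also fails in the charmonium region, and near $s=0$, where light mesons decay to two photons.

The charm terms are the first of a series in $m_b\Lambda_{\rm QCD}/m_c^2$ \cite{voloshin,bir}, so they are less certain than the $1/m_b^2$ terms. We have not included $O(\alpha_s)$ corrections to the coefficients, loops of light quarks, or nonlocal resolved photon contributions of the kind studied in Ref.~\cite{blnp}. The $O(\alpha_s)$ interference terms missing from Refs.~\cite{agk,o88} also remain to be calculated.

\appendix
\section{Calculation of the chromomagnetic terms.}
\label{appA}

In this appendix $\delta=\delta(p'^2)$, and a common factor $\lambda_2$ is omitted. For a function $f$ of $p$, let
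\[
\nabla f=E_{11}\partial_1f+E_{22}\partial_2f+E_{12}\partial_wf+E_{21}\partial_{\bar w}f .
\]
By Eq.~(\ref{brackets}), the rule (\ref{rule}) is equivalent to
\begin{equation}
\{f,g\}Y\to2s\langle f,g\rangle,\qquad\langle f,g\rangle=\nabla f\,Z\,\nabla g-\nabla g\,Z\,\nabla f .
\end{equation}
Since $\nabla p^2=Y/s$, we have $\langle p^2,g\rangle=0$ and $\langle p'^2,g\rangle=-\langle x_1+x_2,g\rangle$.

Let $H=M_0^\dagger Z'M_0$, and define $T_\mu$ by $a^\mu T_\mu=\tr(H\,a\cdot\bar\sigma)/\sqrt s$. The second line of Eq.~(\ref{me}) contributes $(\partial^\mu-\frac52v^\mu\,v\cdot\partial)(T_\mu\delta)$.

The term with $v\cdot\partial$ follows from dimensional analysis. With $s_i=m_b^2-x_i$, the amplitude $M_0$ is dimensionless and $T_\mu\delta$ has dimension $-1$. Hence $v\cdot\partial=-(1+\Theta+2s\partial_s)-2\,\partial/\partial m_b^2$ on this quantity. Moreover, for $T$ expressed through $s_1$ and $s_2$,
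\begin{equation}
(1+\Theta+2s\partial_s)\,[T\delta(s_3)]=[(\Theta-1)T]\,\delta(s_3)-rT\delta'(s_3).
\end{equation}
This gives the terms with coefficient $5/2$ in Eq.~(\ref{triple}). The derivative with respect to $m_b^2$ is absorbed in the matrix
\begin{equation}
N=\frac1s\left[M_1Y+5\,\frac{\partial M_0}{\partial m_b^2}\,Y\right],
\end{equation}
where Eq.~(\ref{rule}) is applied to the first term.

The remaining contributions to Eq.~(\ref{rate}) are
\begin{align}
W_a&=2\left[\partial_1(H_{11}\delta)+\partial_2(H_{22}\delta)+\partial_w(H_{21}\delta)+\partial_{\bar w}(H_{12}\delta)\right],\nonumber\\
W_b&=\re\tr\big[M_0^\dagger Z'(2\,\tr M_0-M_0)Y\big]\,\delta'/s,\nonumber\\
W_c&=\sum_{ijkl}\Big[\langle M^\dagger_{ij},Z'_{jk}\delta\rangle M_{kl}+M^\dagger_{ij}\langle Z'_{jk}\delta,M_{kl}\rangle+\langle M^\dagger_{ij},M_{kl}\rangle Z'_{jk}\delta\Big]_{li},\nonumber\\
W_d&=2\,\re\tr(M_0^\dagger Z'N)\,\delta .
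\end{align}
They come respectively from $\partial^\mu(T_\mu\delta)$, from the spin term of $D$, from the Moyal products (with $M=M_0$), and from $N$. If their sum is $\alpha\delta+\beta\delta'$, then
\begin{equation}
g=\alpha-\partial_s\beta,\qquad b=\beta\qquad\text{at }s_3=0,
\label{gb}
\end{equation}
where $\partial_s$ is taken at fixed $x_1$ and $x_2$. For real $w$ all coefficients are real. It is therefore enough to treat real amplitudes and to replace $F_2$ by $\re F_2$ in the interference.

Consider first the helicities $LR$. Here $H=hE_{22}$ with $h=f_1^2\,y\,(x_1-s)$, and $T=hx_1/s$. Eq.~(\ref{M7}) gives $N=wE_{12}[1/x_2^2-Y/(ss_1^2)]$. We find
\begin{align}
W_a&=\frac{4f_1ys_2}{x_2^2}\,\delta+\frac{2h(x_1-s)}s\,\delta',&W_b&=-T\delta',\nonumber\\
W_c&=s_2\Big(f_1^2x_1+\frac{2f_1y}{x_2^2}\Big)\delta-2h\,\delta',&
W_d&=2f_1ys_2\Big(\frac1{x_2^2}-\frac{x_1}{ss_1^2}\Big)\delta .
\end{align}
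Thus $\beta=h(x_1/s-4)$. At $s_3=0$, where $f_1=s/(s_1x_2)$,
\begin{equation}
\alpha=T\left[\frac{8s_1}{x_1x_2}+\frac sy-\frac{2x_2}{ss_1}\right],\qquad\partial_sh=-\frac{1+s_1}y\,h .
\end{equation}
Inserting these in Eq.~(\ref{gb}) gives Eq.~(\ref{cLR}).

Consider next a general $M_0={\rm diag}(a_1,a_2)$ which is independent of $w$ and $\bar w$. Define
\[
\nu=a_1-a_2,\qquad j_k=a_2\partial_ka_1-a_1\partial_ka_2,\qquad j=\partial_1a_1\,\partial_2a_2-\partial_2a_1\,\partial_1a_2 .
\]
For any $s_3$ one has $T=y\nu^2/s+s_2a_1^2+s_1a_2^2$. The entries needed in $W_c$ are $\langle x_1,x_2\rangle_{21}=-w$, $\langle x_1,\bar w\rangle_{21}=-x_1$ and $\langle x_2,\bar w\rangle_{21}=x_2$. Then
\begin{align}
W_a&=2\big[(a_1+a_2)^2+2s_2a_1\partial_1a_1+2s_1a_2\partial_2a_2\big]\delta+2\big[y\nu^2/s+s_3(a_1^2+a_2^2)\big]\delta',\nonumber\\
W_b&=\big[2(a_1+a_2)(s_2a_1+s_1a_2)-T\big]\delta',\nonumber\\
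W_c&=2\big[x_2j_2-x_1j_1-yj\big]\delta+2y(j_1-j_2)\,\delta' ,
\label{diag}
\end{align}
so that
\begin{equation}
\beta=T+2ra_1a_2+2s_3(a_1^2+a_2^2)+2y(j_1-j_2).
\end{equation}
The matrix $N$ comes from the dipole amplitude only. In units of $F_7$, Eq.~(\ref{MLL}) gives
\begin{align}
N&\simeq E_{11}\left[\Big(\frac6{x_2^2}-\frac{x_2}{ss_2^2}\Big)Y-\frac{s_1}{x_2^2}\right]+(1\leftrightarrow2),\nonumber\\
W_d&=2\left[\frac{6u_1-ya_1}{x_2^2}-\frac{x_2u_1}{ss_2^2}+(1\leftrightarrow2)\right]\delta .
\label{Wd}
\end{align}
The coefficient 6 is the sum of 2 from the first term of $M_1$ and 4 from the last. The coefficient of $x_2/(ss_2^2)$ is the sum of 4 from the third term, after $(1\leftrightarrow2)$, and $-5$ from the mass derivative.

For the $22$ term, $a_1=a_2=1$ and $N=0$. Then $\alpha=8$ and $\beta=3r+4s_3$, which gives the first line of Eq.~(\ref{c27}).

For the dipole amplitude we have, at $s_3=0$,
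\begin{equation}
\partial_1a_1=\frac{s_1}{x_1^2},\qquad\partial_2a_1=\frac{s_1}{x_1^2}+\frac{a_1+sc_2}{s_2},\qquad\partial_sa_1=d,\qquad\nu=\frac{sd(1+y)}y ,
\end{equation}
and the relations obtained by $(1\leftrightarrow2)$.

The $27$ term is the bilinear form of Eqs.~(\ref{diag}) and (\ref{Wd}) between this amplitude and the unit matrix:
\begin{align}
\beta_{27}&=s_2a_1+s_1a_2+(r+2s_3)(a_1+a_2)+y(\partial_1-\partial_2)\nu,\nonumber\\
\alpha_{27}&=4(a_1+a_2)+(x_2\partial_2-x_1\partial_1)\nu+\left[\frac{6ss_2+y}{x_2^2}-\frac{x_2}{s_2}+(1\leftrightarrow2)\right].
\end{align}
Eq.~(\ref{gb}) then gives the second line of Eq.~(\ref{c27}).

For the $77$ term, the derivatives above give $y(j_1-j_2)=-ra_1a_2-2s^2c_2$, which determines $b_{LL}$. Using also $c_2-d^2=2/(x_1x_2)$, Eq.~(\ref{gb}) becomes
\begin{align}
g_{LL}={}&2a_1a_2+4sc_2+\frac{x_1x_2\nu^2}{s^2}-\frac{4y\nu d}s\nonumber\\
&+\left[\frac{6ya_2+2s_2^2a_1+12u_1}{x_2^2}-\frac{2x_2u_1}{ss_2^2}+(1\leftrightarrow2)\right].
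\end{align}
Substituting $a_i$, $u_i$ and $\nu$ yields Eq.~(\ref{cLL}).

\section{Calculation of the charm box.}
\label{appB}

We need the one-loop Lagrangian of a unit charge fermion with four legs: the two photons, a vector field $\epsilon_3$ with $k_3=-k_1-k_2$, and the constant field $\Omega$. We use the worldline rules \cite{worldline}.

On a loop of proper time $\tau/s$, place the hard legs at $t_3=0$, $t_1=\alpha$ and $t_2=1-\beta$, and let $\gamma=1-\alpha-\beta$. The opposite ordering gives an equal contribution. With $G(t)=|t|(1-|t|)$ and $G_{ij}=G(t_i-t_j)$, one has $G_{13}+G_{23}-G_{12}=2\alpha\beta$. On the ordered region,
\[
\ddot G_{13}=\delta(\alpha)-2,\qquad\ddot G_{23}=\delta(\beta)-2,\qquad\ddot G_{12}=\delta(\gamma)-2,
\]
where the boundary delta functions have unit weight. The Lagrangian is
\begin{equation}
{\cal L}=-\frac1{4\pi^2s}\int d\alpha\,d\beta\int_0^\infty d\tau\;e^{-\tau(1/z-\alpha\beta)}\,{\cal I}.
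\end{equation}

The integrand ${\cal I}$ is the sum over all the ways of using each leg once, according to three rules:
\begin{itemize}
\item A leg on its own gives $-\sum_j\epsilon_i\cdot k_j\dot G_{ij}$.
\item A pair of legs gives $s\,\epsilon_i\cdot\epsilon_j\ddot G_{ij}/\tau$.
\item The remaining legs enter through their spin terms, in a time ordered Dirac trace $\frac14\tr$.
\end{itemize}
The soft field enters once. It can appear in the trace, as $\Sigma$ or $\Sb$, weighted by the proper time of the segment on which it is inserted. Otherwise it enters through its orbital vertex, expanded to first order in its momentum:
\begin{equation}
-\frac12\int_0^1dt\;\Omega_{\mu\nu}\xi^\mu\dot\xi^\nu,\qquad\xi(t)=\sum_l\Big[\frac\tau s\,k_lG(t-t_l)-\epsilon_l\dot G(t-t_l)\Big].
\end{equation}
We evaluate this with $\int G\dot G=-G_{ij}\dot G_{ij}/3$, $\int G\ddot G=2G_{ij}-1/3$ and $\int\dot G\ddot G=-2\dot G_{ij}$. In each integral the first factor is centered at $t_i$ and the second at $t_j$. Writing $e_i=2\epsilon_i\cdot p$, we obtain a term which uses no leg, terms $o_i$ which use leg $i$, and terms which use a pair:
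\begin{align}
o_0&=-\frac{\tau^2}{2s^2}\,\alpha\beta\gamma\,\{x_1,x_2\},\qquad o_{ij}=\tfrac12\{e_i,e_j\}\dot G_{ij},\nonumber\\
o_1&=\frac\tau{2s}\big[(G_{12}-G_{13})\{x_2,e_1\}-G_{13}\{x_1,e_1\}\big],\qquad o_2=o_1(1\leftrightarrow2),\nonumber\\
o_3&=\frac\tau{2s}\big[G_{13}\{x_1,e_3\}+G_{23}\{x_2,e_3\}\big].
\end{align}

We normalize the photons as in Section~\ref{amp}, so that $e_1,e_2\in\{w,\bar w\}$. The product of two polarization vectors is $-s/2$ for a pair $w,\bar w$, and zero for a pair $w,w$ or $\bar w,\bar w$. By current conservation we may take $e_3=\tr(AZ)$ with $A$ traceless. The spin term of leg 3 is then $-sA$ on right-handed spinors and $+sA$ on left-handed ones.

We define ${\cal J}$ by ${\cal L}=-s^2\,\tr(A{\cal J})/(16\pi^2m_c^2)$. It is obtained from $4{\cal I}/s^2$ by replacing $\tau^n$ with $n!\,z^n/K^{n+1}$, where $K=1-z\alpha\beta$, and integrating over $\alpha$ and $\beta$.

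For $e_3=\bar w$ no leg contributes on its own. We list below the coefficients of $\Sigma_{21}-\Sb_{21}$ for $LR$, and of $\Sigma_{12}$ and $\Sb_{12}$ for $LL$:
\begin{align}
h_1:&\quad(G_{13}-\tfrac12)\ddot G_{23}-(G_{12}-G_{23})\ddot G_{13}+\tau\alpha\beta,\nonumber\\
h_2:&\quad(G_{23}-\tfrac12)(\ddot G_{13}-\ddot G_{12})+\tau(G_{23}-\beta),\nonumber\\
h_4:&\quad(G_{13}-\tfrac12)\ddot G_{12}+(G_{12}-G_{23})\ddot G_{13}-\tau\alpha\beta .
\end{align}
The terms $G\ddot G$ come from one $o_i$ and one pair. The terms $\frac12\ddot G$ come from one pair and a trace containing the soft field. The terms $\tau G$, which combine to $\tau\alpha\beta$ in $h_1$ and $h_4$, come from one $o_i$ and a trace of two spin terms. The term $-\tau\beta$ comes from the trace of all four.

For $e_3=x_1-x_2$, which contributes only for equal helicities, leg 3 on its own gives $-s\gamma$. For $LL$ the integrand is ${\cal P}(\Sb_{11}-\Sigma_{11})+{\cal R}(\Sb_{11}+\Sigma_{11})+{\cal S}\,\Sigma_{11}$, with
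\begin{align}
{\cal P}&=(G_{13}+G_{23}-1)\ddot G_{12}+\tau\big[2\alpha\beta\gamma^2-\tfrac12(G_{13}+G_{23})\big]-\tfrac12\tau^2\alpha\beta\gamma(1-\gamma),\nonumber\\
{\cal R}&=2\gamma(1-2\gamma),\qquad{\cal S}=-\tau(1-\gamma)(1-2\gamma).
\end{align}
Here ${\cal P}$ collects $o_0$, $o_3$ and the trace of leg 3 with the soft field. The term ${\cal R}$ comes from $o_{12}$, and ${\cal S}$ from the traces that contain both photons and the soft field.

The integrals follow on expanding in $z$, since
\[
\int d\alpha\,d\beta\,(\alpha\beta)^n(\alpha+\beta)^k=\frac{n!^2}{(2n+1)!\,(2n+2+k)} .
\]
In particular,
\begin{align}
&\int\frac1K=I_0,\quad\int\frac{\alpha\beta}K=I_1,\quad\int\frac1{K^2}=\frac12\int\frac{\delta(\gamma)}K=J_0,\quad\int\frac{\alpha\beta\,\delta(\gamma)}K=J_1,\nonumber\\
&\int\frac\alpha K=J_0-2J_1,\quad\int\frac{\alpha\gamma}K=\tfrac12J_0-J_1-I_1,\quad\int\frac{z\beta^2}{K^2}=J_0-\tfrac12 .
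\end{align}
This gives $h_1$, $h_2$ and $h_4$, and
\begin{align}
{\cal P}&\to2J_0-10J_1+2I_0-8I_1,\nonumber\\
{\cal R}&\to8J_0-16J_1-2I_0-8I_1,\qquad{\cal S}\to4I_0-4J_0 .
\end{align}
Then $2h_5={\cal P}+{\cal R}$ and $2h_3={\cal R}-{\cal P}+{\cal S}$, which completes Eq.~(\ref{h}). The other components of Eq.~(\ref{J}) follow from Bose symmetry and from the reflection $w\leftrightarrow\bar w$, under which $\Sigma\leftrightarrow-\Sb^T$.

The Fierz and color factors make $O_2$ equal to $\frac12{\cal L}$, evaluated at $\epsilon_3^\mu=\bar s\gamma^\mu Lb$. Using $b_L=Z\psi/\sqrt s$, we have $\tr(A{\cal J})=-(2/s)\chi{\cal J}Z\psi$. The photon normalization supplies a factor $2Q_u^2/s$, and we arrive at $M=C_2Q_u^2{\cal J}Z/(2m_c^2)$.

As a check, for $z\to0$ we find
\[
(h_1,h_2,h_3,h_4,h_5)\to(22,-12,-6,-22,-22)\,\frac z{360},
\]
as required by the Euler-Heisenberg Lagrangian. At $z=4$ the singular part of ${\cal J}_{LL}$ is proportional to $\Sigma+3\Sb$. It is thus isotropic, in agreement with the vanishing of the helicity zero amplitude for ${}^3P_2\to\gamma\gamma$ at threshold.

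\begin{thebibliography}{99}
\bibitem{misiak} M.~Misiak {\it et al.}, arXiv:2608.29863.
\bibitem{fls} A.~F.~Falk, M.~Luke and M.~J.~Savage, hep-ph/9308288.
\bibitem{voloshin} M.~B.~Voloshin, hep-ph/9612483.
\bibitem{bir} G.~Buchalla, G.~Isidori and S.-J.~Rey, hep-ph/9705253.
\bibitem{early} G.-L.~Lin, J.~Liu and Y.-P.~Yao, Phys.\ Rev.\ D {\bf 42} (1990) 2314; H.~Simma and D.~Wyler, Nucl.\ Phys.\ B {\bf 344} (1990) 283; S.~Herrlich and J.~Kalinowski, Nucl.\ Phys.\ B {\bf 381} (1992) 501.
\bibitem{rrs} L.~Reina, G.~Ricciardi and A.~Soni, Phys.\ Rev.\ D {\bf 56} (1997) 5805, hep-ph/9706253.
\bibitem{cly} C.-H.~V.~Chang, G.-L.~Lin and Y.-P.~Yao, Phys.\ Lett.\ B {\bf 415} (1997) 395.
\bibitem{agky} H.~M.~Asatrian, C.~Greub, A.~Kokulu and A.~Yeghiazaryan, arXiv:1110.1251; H.~M.~Asatrian and C.~Greub, arXiv:1403.4502.
\bibitem{agk} H.~M.~Asatrian, C.~Greub and A.~Kokulu, arXiv:1611.08449.
\bibitem{o88} H.~M.~Asatrian, C.~Greub and A.~Kokulu, arXiv:1511.00153.
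\bibitem{cy} S.~R.~Choudhury and Y.-P.~Yao, {\it Background gluon effects on $B\to X_s\gamma\gamma$}, hep-ph/9802403.
\bibitem{hqe} I.~I.~Bigi, M.~A.~Shifman, N.~G.~Uraltsev and A.~I.~Vainshtein, Phys.\ Rev.\ Lett.\ {\bf 71} (1993) 496; A.~V.~Manohar and M.~B.~Wise, Phys.\ Rev.\ D {\bf 49} (1994) 1310; T.~Mannel, Phys.\ Rev.\ D {\bf 50} (1994) 428.
\bibitem{fgm} R.~P.~Feynman and M.~Gell-Mann, Phys.\ Rev.\ {\bf 109} (1958) 193.
\bibitem{rpi} M.~Luke and A.~V.~Manohar, Phys.\ Lett.\ B {\bf 286} (1992) 348; T.~Becher, H.~Boos and E.~Lunghi, arXiv:0708.0855.
\bibitem{blnp} M.~Benzke, S.~J.~Lee, M.~Neubert and G.~Paz, JHEP {\bf 08} (2010) 099.
\bibitem{worldline} M.~J.~Strassler, Nucl.\ Phys.\ B {\bf 385} (1992) 145; C.~Schubert, Phys.\ Rept.\ {\bf 355} (2001) 73.
\end{thebibliography}

\end{document}
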